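\documentclass{amsart}
\title{The Homogeneous Spectrum of the Zeroth Milnor-Witt Stem of a Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\subjclass[2020]{14F42, 19G12, 18G80}
\keywords{Milnor-Witt $K$-theory, real spectrum, motivic sphere spectrum, tensor triangular geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\kmw}[1]{K^{MW}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{^{-1}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sgn}{\operatorname{sgn}}
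\newcommand{\rk}{\operatorname{rk}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\LC}{\operatorname{LC}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\kw}{\mathrm{kw}}

\begin{document}

\begin{abstract}
Let $S$ be any quasi-compact, quasi-separated scheme. We compute the space of homogeneous primes in the $\Gm$-graded endomorphism ring of the motivic sphere spectrum over $S$, and we compute the ring itself up to $F$-isomorphism. The answer depends only on the connected components of $S$ and of its real spectrum. For a field of characteristic not $2$, this space is Thornton's homogeneous spectrum of Milnor-Witt $K$-theory. We deduce that Balmer's comparison map is surjective over every such $S$. When $2$ is invertible on $S$, we also find all bihomogeneous primes of the full bigraded ring of stable stems which do not contain both $\eta$ and $[-1]$.
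\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this note we classify the homogeneous prime ideals of the graded ring
\[A_*(S)=\bigoplus_{n\in\Z}[\one_S,\Gm^{\wedge n}]_{\SH(S)},\]
the zeroth Milnor-Witt stem of the motivic sphere, for an arbitrary quasi-compact, quasi-separated scheme $S$. Over a field $F$ this ring is $\kmw*(F)$ by a theorem of Morel. Thornton \cite{Th} found its homogeneous spectrum when $\operatorname{char}F\neq2$, refining the description by Lorenz and Leicht \cite{LL} of the primes of the Witt ring. Our theorem has no hypothesis on characteristic, regularity or dimension. The orderings in Thornton's answer are replaced by the connected components of the real spectrum of $S$.

No presentation of $A_*(S)$ is known for general $S$, so generators and relations are no longer available. The rationalized ring can be studied through \cite{DFJK}. Bachmann and {\O}stv{\ae}r \cite{BO} compute $A_0$ after localization at $2$ for certain number rings, and R\"ondigs \cite{Ro} has recently computed $A_*$ for $\Z$ and for $\Z_{(p)}$ with $p>5$. He points out that $A_*(\Z[\sqrt{-5}])$ may already contain classes which do not come from symbols. We show that, over every base, rank and signatures detect all classes up to nilpotence.

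The interest of $\spec^h(A_*(S))$ is that it receives Balmer's comparison map \cite{Ba2}
\[\Spc(\SH(S)^c)\to\spec^h(A_*(S)).\]
Thornton's theorem was used by Heller and Ormsby \cite{HO}, following work of Kelly \cite{Ke} on finite fields, to prove that this map is surjective over fields of characteristic not $2$. It also enters the computation by Schemeil and Sparks \cite{SS} of the spectrum of Tate motives over a field. We obtain surjectivity over every base. We also begin the passage to the full bigraded ring of stable stems. There an additional prime appears for each component of $S$ without real points.

The proof has three ingredients. The first is the case of fields, where we adapt Thornton's method of extracting an ordering from a prime. The second is Bachmann's theorem on inverting $[-1]$ \cite{B1}. It produces classes which separate real components, as Mah\'e's theorem \cite{Ma} does for Witt rings. The third is that rank is invariant under specialization, including specialization to characteristic $2$. We prove this using the duality involution on algebraic $K$-theory.

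\subsection*{Outline of the paper}

Section \ref{sec:kmw} collects the results we rely on and states the main theorem. Subsections \ref{subsec:nil}, \ref{subsec:rank} and \ref{subsec:sign} treat nilpotent elements, ranks and signatures, and subsection \ref{subsec:spec} assembles the spectrum. Section \ref{sec:app} concerns the comparison map and the bigraded ring.

\section{Milnor-Witt $K$-Theory over a Base}\label{sec:kmw}

All schemes are quasi-compact and quasi-separated. For $E\in\SH(S)$ we write $\pi_m(E)_n=[\Sigma^m\one_S,\Gm^{\wedge n}\wedge E]$, so that $A_n(S)=\pi_0(\one_S)_n$. The ring $A_*(S)$ contains the Hopf map $\eta$ in degree $-1$ and a class $[a]$ in degree $1$ for each global unit $a$. We put
\[\rho=[-1],\qquad h=2+\rho\eta.\]
Homogeneous elements of $\pi_*(\one_S)_*$ commute up to a central unit in $A_0(S)$ (compare \cite[\S3]{Ba2}). As usual, $\spec^h$ is the set of homogeneous primes\footnote{Recall that a proper homogeneous ideal $J$ is prime if $xy\in J$ implies $x\in J$ or $y\in J$ for homogeneous $x,y$. In our rings, a homogeneous element lies in all such primes exactly when it is nilpotent, by the usual argument with Zorn's lemma.} with the Zariski topology.

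We use three standard properties of $\SH$, for which see \cite[Appendix C]{Ho}.
\begin{itemize}
\item The unit $\one_S$ is compact.
\item (Continuity.) If $S=\lim S_i$ is a cofiltered limit with affine transition maps, then $\pi_*(\one_S)_*=\operatorname{colim}\pi_*(\one_{S_i})_*$.
\item (Localization.) Let $Z\subseteq S$ be a closed subscheme with quasi-compact complement. A spectrum which vanishes on $Z$ and on $S\setminus Z$ is zero.
\end{itemize}
Every $S$ is such a limit of schemes of finite type over $\Z$ \cite[Theorem C.9]{TT}.

For a field $F$, the ring $\kmw*(F)$ is generated by $\eta$ and the symbols $[a]$, $a\in F^\times$, subject to
\[[ab]=[a]+[b]+\eta[a][b],\quad [a][1-a]=0\ \ (a\ne1),\quad \eta[a]=[a]\eta,\quad h\eta=0.\]
In every characteristic these relations imply \cite[Lemmas 3.5 and 3.7]{Mo2}
\begin{equation}\label{eq:rel}
[1]=0,\qquad [a][-a]=0,\qquad [a][a]=[a]\rho,\qquad \eta[a^2]=0.
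\end{equation}
Expanding $[(-1)(-1)]=0$ gives $h\rho=0$.

\begin{thm}[Morel, \cite{Mo1,Mo2}]\label{thm:morel}
For every field $F$, we have $\pi_m(\one_F)_*=0$ for $m<0$ and $A_*(F)=\kmw*(F)$. On smooth schemes over a perfect field, the Nisnevich sheaf associated with $A_*$ is the unramified sheaf $\underline{K}^{MW}_*$.\footnote{The assertions for imperfect fields follow by continuity from the corresponding assertions about sheaves over the prime field.}
\end{thm}

The real spectrum $S_r$ consists of the pairs $\alpha=(s,\le)$, where $s\in S$ and $\le$ is an ordering of the residue field $\kappa(s)$. It is a spectral space, the projection $S_r\to S$ is continuous, and $(-)_r$ preserves the limits considered above \cite{Sch}. The spaces of connected components
\[X_S=\pi_0(S_r),\qquad Y_S=\pi_0(S)\]
are profinite, and there is a continuous map $X_S\to Y_S$. For a field, $X_F$ is the space of orderings with the Harrison topology.

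\begin{thm}[Bachmann, {\cite[Theorem 35]{B1}}]\label{thm:bachmann}
For $S$ noetherian of finite dimension, $\SH(S)[\rho\inv]$ is equivalent to the local stable homotopy category of sheaves of spectra on $S_r$. The equivalence preserves the unit and is compatible with pullback.
\end{thm}

Our invariants take values in the commutative graded rings
\[\Lambda=\Z[\rho,\eta]/(h\rho,h\eta),\qquad \Lb=\Lambda/(\rho)=\Z[\eta]/(2\eta).\]
Note that $\Lambda[\rho\inv]=\Z[\rho^{\pm1}]$, with $\eta=-2\rho\inv$. The group $\Lambda$ is spanned by $1$, $\rho\eta$, and the $\rho^n$ and $\eta^n$ for $n>0$. Their images in $\Z[\rho^{\pm1}]\times\Lb$ are linearly independent over $\Z$, so
\begin{equation}\label{eq:embed}
\Lambda\to\Z[\rho^{\pm1}]\times\Lb\quad\text{is injective.}
\end{equation}
Since $\Lb\subseteq\Z\times\F_2[\eta]$, both $\Lambda$ and $\Lb$ are reduced.

\begin{dfn}
Let $F$ be a field and $\alpha$ an ordering of $F$. The \emph{rank} and the \emph{signature} are the graded ring maps
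\[\rk:\kmw*(F)\to\Lb,\qquad \sgn_\alpha:\kmw*(F)\to\Lambda\]
which send $\eta$ to $\eta$, with $\rk[a]=0$ for all $a$, and with $\sgn_\alpha[a]=0$ for $a>0$ and $\sgn_\alpha[a]=\rho$ for $a<0$. For a scheme $S$, pullback to residue fields gives maps $\rk_s$ and $\sgn_\alpha$ on $A_*(S)$ for $s\in S$ and $\alpha\in S_r$.
\end{dfn}

The signature is well defined because $h\rho=h\eta=0$ in $\Lambda$, and because $a$ and $1-a$ are never both negative. Both invariants are unchanged by extension of (ordered) fields, and $\sgn_\alpha$ reduces to $\rk$ modulo $\rho$.

Write $\LC(Z,R)$ for the ring of locally constant functions $Z\to R$. Let
\[B_*(S)\subseteq \LC(S_r,\Lambda)\times\LC(S,\Lb)\]
be the graded ring of pairs $(f,g)$ such that $f(\alpha)$ reduces to $g(s)$ whenever $\alpha$ lies over $s$.

\begin{thm}\label{maintheorem}
Let $S$ be a quasi-compact, quasi-separated scheme.
\begin{enumerate}
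\item Signatures and ranks of elements of $A_*(S)$ are locally constant, and so define a ring map $\chi:A_*(S)\to B_*(S)$. The kernel of $\chi$ is the set of nilpotent elements. For each $b\in B_*(S)$, both $2^Nb$ and $b^{2^N}$ lie in the image of $\chi$ for large $N$.
\item Each homogeneous prime of $A_*(S)$ is exactly one of
\begin{align*}
\fp(C,p)&=\ker\bigl(A_*(S)\xrightarrow{\sgn_C}\Lambda\to(\Z/p)[\rho^{\pm1}]\bigr),\\
\fq(T,p)&=\ker\bigl(A_*(S)\xrightarrow{\rk_T}\Lb\to\Lb/(\eta,p)=\Z/p\bigr),\\
\fw(T)&=\ker\bigl(A_*(S)\xrightarrow{\rk_T}\Lb\to\Lb/(2)=\F_2[\eta]\bigr),
\end{align*}
where $C\in X_S$, $T\in Y_S$, and $p$ is a prime or $0$.
\item The maps $\sgn_C$ and $\rk_T$ give a pushout square of topological spaces
\[
\xymatrix{
X_S\times\spec^h(\Lb)\ar[r]\ar[d] & X_S\times\spec^h(\Lambda)\ar[d]\\
Y_S\times\spec^h(\Lb)\ar[r] & \spec^h(A_*(S)).
}
\]
\end{enumerate}
\end{thm}

For $S=\spec F$ this contains Thornton's list. If $P_\alpha$ is the positive cone of $\alpha$, then $\fp(\alpha,p)=([P_\alpha],h,p)$ for $p\neq2$ and $\fp(\alpha,2)=([P_\alpha],2,\eta)$, while $\fq(S,p)=([F^\times],\eta,p)$ and $\fw(S)=([F^\times],2)$.

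If $S$ is connected and $S_r$ is empty, as for $\Z[\sqrt{-5}]$ or the $2$-adic integers, the quotient of $A_*(S)$ by its nilpotent elements is exactly $\Z[\eta]/(2\eta)$. For a real variety, $X_S=\pi_0(S(\mathbb R))$. Thus a real elliptic curve with two real components carries two families $\fp(C,p)$, although all of its global units are constant.

\section{Homogeneous Ideals of $A_*(S)$}\label{sec:spec}

This section proves Theorem \ref{maintheorem}. We first show that rank and signatures detect nilpotence. We then find how these invariants can vary from point to point.

\subsection{Determination of the nilpotent elements}\label{subsec:nil}

The first lemma follows the arguments of \cite{LL,Th}. It is carried out directly in $\kmw*(F)$, so that the characteristic plays no role.

\begin{lem}\label{lem:field}
Let $F$ be any field and $J\in\spec^h(\kmw*(F))$. If $\rho\in J$, then $J\supseteq\ker(\rk)$. Otherwise $J\supseteq\ker(\sgn_\alpha)$ for some ordering $\alpha$. Consequently, a homogeneous element whose rank and signatures vanish is nilpotent.
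\end{lem}

\begin{proof}
By \eqref{eq:rel} we have $[a]([a]-\rho)=0$, so each $[a]$ is congruent to $0$ or $\rho$ modulo $J$. If $\rho\in J$, then $J$ contains every $[a]$, and these generate $\ker(\rk)$.

Suppose $\rho\notin J$, and put $P=\{a:[a]\in J\}$. The formula for $[ab]$ and the relation $[1]=0$ show that $P$ is a subgroup of $F^\times$. It does not contain $-1$, and since $[a][-a]=0$ it contains exactly one of $a$ and $-a$. Let $a,b\in P$. Then $-b/a\notin P$, so $a+b\neq0$, and the relation $[-b/a][1+b/a]=0$ gives $1+b/a\in P$. Hence $a+b\in P$, and $P$ is the positive cone of an ordering $\alpha$. The composite
\[\kmw*(F)\xrightarrow{\sgn_\alpha}\Lambda\to\kmw*(F)\to\kmw*(F)/J\]
agrees with the projection on generators. Therefore $J\supseteq\ker(\sgn_\alpha)$.
\end{proof}

\begin{lem}\label{lem:points}
An element $x\in\pi_m(\one_S)_n$ which is nilpotent over every residue field of $S$ is nilpotent.
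\end{lem}

\begin{proof}
By compactness, $x$ is nilpotent exactly when the telescope $\one_S[x\inv]$ is zero. This telescope commutes with pullback.

Suppose $x$ is not nilpotent. By continuity and Zorn's lemma, there is a minimal closed subscheme $Z$ over which $x$ is not nilpotent. It is nonempty, and it is reduced by localization applied to $Z_{\mathrm{red}}\subseteq Z$. Let $U\subseteq Z$ be a nonempty affine open. By minimality $x$ is nilpotent over $Z\setminus U$, so by localization it is not nilpotent over $U$. If $z$ is a generic point of $Z$, then $\spec\kappa(z)$ is the limit of the affine neighborhoods of $z$. By continuity, $x$ is not nilpotent over $\kappa(z)$.
\end{proof}

\begin{cor}\label{cor:nil}
An element of $A_*(S)$ is nilpotent if and only if it is killed by all $\rk_s$ and all $\sgn_\alpha$.
\end{cor}

\begin{proof}
The condition is necessary because $\Lambda$ and $\Lb$ are reduced. If it holds, then each homogeneous component is nilpotent by Theorem \ref{thm:morel} and the two lemmas. The components commute up to central units, so their sum is nilpotent.
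\end{proof}

\subsection{Determination of the ranks}\label{subsec:rank}

We must compare the ranks at the two points of a discrete valuation ring without knowing generators for $A_*$ of that ring. In negative degrees the unit map to $\KGL$ is of no use, since it kills $\eta$. We pass instead to homotopy fixed points, imitating the detection of the topological Hopf map in $KU^{hC_2}$.

The spectrum $\KGL$ is stable under base change and represents algebraic $K$-theory over regular noetherian schemes. The motivic Snaith theorem \cite{GS,SO} gives
\[\KGL\simeq\Sigma^\infty_+B\Gm[b\inv]\]
over $\Z$. Here the map from $B\Gm$ sends a line bundle to its class, and $b$ becomes the Bott class $[\mathcal O(1)]-1\in\widetilde K_0(\PP^1)$. Inversion on $\Gm$ gives a $C_2$-action on the $E_\infty$-ring $\Sigma^\infty_+B\Gm$. The conjugate of $b$ maps to $[\mathcal O(-1)]-1=-b$, which is a unit of $\KGL$. So $\KGL$ is also the localization at the invariant set formed by $b$ and its conjugate, and it inherits a $C_2$-action by $E_\infty$-ring maps. On $K_0$, this action sends line bundles to their inverses. We pull it back to all schemes. This construction is taken from \cite[\S3.3]{BH}; it does not require $2$ to be invertible.

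\begin{lem}\label{lem:dvr}
Let $V$ be a discrete valuation ring. Every $x\in A_*(V)$ has the same rank at the two points of $\spec V$.
\end{lem}

\begin{proof}
Ranks vanish in positive degrees, so we consider only the subring $A_{\le0}$. Let $\Z^{(n)}$ denote $\Z$ with $C_2$ acting by $(-1)^n$. Then
\[\bigoplus_{n\geq0}H^n(C_2;\Z^{(n)})=\Z[\theta]/(2\theta),\qquad \theta\in H^1(C_2;\Z^{(1)}).\]
Indeed, each group with $n>0$ has order $2$, and $\theta$ reduces to the polynomial generator of $H^*(C_2;\F_2)$.

Let $R$ be a field or a discrete valuation ring. For $n\ge0$ consider the mapping spectrum
\[M_n=\map\bigl((\PP^1)^{\wedge n},\KGL_R\bigr)\]
with its $C_2$-action. By Bott periodicity its underlying spectrum is $K(R)$. Hence $M_n$ is connective, and $\pi_0M_n=\Z^{(n)}$, generated by $b^n$.

An element $x\in A_{-n}(R)$ is a map $\Sigma^{-n}(\PP^1)^{\wedge n}\to\one$. Its composite with the unit $\one\to\KGL_R^{hC_2}$ lies in $\pi_{-n}(M_n^{hC_2})$. The truncation $M_n\to H\pi_0M_n$ carries this class to an element
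\[e_R(x)\in H^n(C_2;\Z^{(n)}).\]
The pairings $M_n\wedge M_{n'}\to M_{n+n'}$ are equivariant and compatible with truncation. So $e_R:A_{\le0}(R)\to\Z[\theta]/(2\theta)$ is a ring map; signs are immaterial because $2\theta=0$. A homomorphism $R\to R'$ of such rings induces equivariant maps on the $M_n$ which are the identity on $\pi_0$. Thus $e_{R'}(x_{R'})=e_R(x)$.

We claim that $e_R(\eta)=\theta$. Mapping the cofiber sequence of $\eta:\Gm\to\one$ into $\KGL_R$ gives an equivariant fiber sequence
\[M_1\to\map(\cone(\eta),\KGL_R)\to M_0\xrightarrow{\eta^*}\Sigma M_1.\]
Now $\PP^1\wedge\cone(\eta)\simeq\PP^2$ and $K_0(\PP^2_R)=\Z[u]/(u^3)$, where $u=[\mathcal O(1)]-1$. By Bott periodicity, $\pi_0$ of the first three terms is the tensor product of $\Z^{(1)}$ with
\[0\to\Z u^2\to\widetilde K_0(\PP^2_R)\to\widetilde K_0(\PP^1_R)\to0.\]
The three spectra are connective and this sequence is short exact, so truncation is a map of fiber sequences. It follows that $e_R(\eta)$ is the image of $1$ under the connecting map $H^0(C_2;\Z)\to H^1(C_2;\Z^{(1)})$. This image vanishes only if the involution negates $u+cu^2$ for some $c\in\Z$. The involution sends $u$ to $(1+u)\inv-1=-u+u^2$ and fixes $u^2$, so we would need $1+c=-c$. This is impossible, which proves the claim.

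Identify $\Z[\theta]/(2\theta)$ with $\Lb$ by $\theta\mapsto\eta$. If $F$ is an algebraically closed field, then $\eta[a]=0$ for all $a$ by \eqref{eq:rel}. The ring $A_{\le0}(F)$ is then generated by $\eta$, so $e_F=\rk$. Both sides are unchanged by field extension, so $e_F=\rk$ for every field. Therefore the rank of $x\in A_{\leq0}(V)$ at either point is $e_V(x)$.
\end{proof}

\begin{thm}\label{thm:rank}
For $x\in A_*(S)$, the function $s\mapsto\rk_s(x)$ is locally constant.
\end{thm}

\begin{proof}
By continuity we may assume that $S$ has finite type over $\Z$. Every proper specialization in $S$ is then realized by a map from the spectrum of a discrete valuation ring \cite[Tag 054F]{St}. By Lemma \ref{lem:dvr}, the function is constant on each of the finitely many irreducible components of $S$.
\end{proof}

Each clopen subset $U\subseteq S$ splits $\one_S$, and so gives an idempotent $1_U\in A_0(S)$. Its rank is the characteristic function of $U$. Together with $\eta$, these idempotents show that every element of $\LC(S,\Lb)$ occurs as a rank.

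\subsection{Determination of the signatures}\label{subsec:sign}

\begin{thm}\label{thm:sign}
For $x\in A_*(S)$, the function $\alpha\mapsto\sgn_\alpha(x)$ is locally constant. For each clopen $W\subseteq S_r$ there are $M\ge1$ and $y_W\in A_M(S)$ whose signature is $\rho^M$ on $W$ and $0$ elsewhere.
\end{thm}

\begin{proof}
Write $S$ as a limit of schemes of finite type over $\Z$. Both $x$ and $W$ come from a finite stage, so we may assume that $S$ has finite type. We may also assume that $x$ is homogeneous, say of degree $n$.

By compactness, the endomorphism ring of the unit in $\SH(S)[\rho\inv]$ is $A_*(S)[\rho\inv]_0$. By Theorem \ref{thm:bachmann}, it is also the endomorphism ring of the constant sheaf of sphere spectra on $S_r$. The action on the zeroth homotopy sheaf, which is the constant sheaf $\Z$, gives a ring map
\[d:A_*(S)[\rho\inv]_0\to\LC(S_r,\Z).\]
The value of $d$ at $\alpha$ can be computed after pullback to the real closure $F_\alpha$ of the ordered residue field. There $d$ is an isomorphism $A_*(F_\alpha)[\rho\inv]_0\cong\Z$. The signature also induces a ring map from this ring to $\Z$, and the two must agree. Hence the image of $\sgn_\alpha(x)$ in $\Z[\rho^{\pm1}]$ is $d(\rho^{-n}x)(\alpha)\,\rho^n$, which is locally constant in $\alpha$. Its image in $\Lb$ is locally constant by Theorem \ref{thm:rank}. The first assertion follows from \eqref{eq:embed}.

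The constant sheaf has an idempotent endomorphism which is the identity over $W$ and zero over the complement. Write it as $\rho^{-M}y_W$ with $M\geq1$. Since $\Lambda_M=\Z\rho^M$ injects into $\Z[\rho^{\pm1}]$, the element $y_W$ has the required signature.
\end{proof}

\subsection{Determination of $\spec^h(A_*(S))$}\label{subsec:spec}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
(1) The map $\chi$ exists by Theorems \ref{thm:rank} and \ref{thm:sign}, and Corollary \ref{cor:nil} identifies its kernel. Let $A'$ be its image, and let $b\in B_*(S)$. Every element of $\LC(S,\Lb)$ is a rank, so $b=b_0+c$ with $b_0\in A'$ and
\[c=\Bigl(\sum_i\rho\lambda_i1_{W_i},\,0\Bigr).\]
Here the sum is finite, the $W_i\subseteq S_r$ are disjoint clopen sets, and $\lambda_i\in\Lambda$.

By Theorem \ref{thm:sign} there is an $M\geq1$ such that every $(\rho^M1_{W_i},0)$ lies in $A'$. Since $A'$ contains $\rho$ and $\eta$, we get $c^j\in A'$ for $j\ge M$. Since $2^M\rho=(-\eta)^M\rho^{M+1}$ in $\Lambda$, we also get $2^Mc^j\in A'$ for all $j\ge1$. In particular $2^Mb\in A'$. For large $N$, the coefficients $\binom{2^N}{j}$ with $0<j<M$ are divisible by $2^M$. Every term in the expansion of $(b_0+c)^{2^N}$ then lies in $A'$.

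(2) The kernel of $\chi$ consists of nilpotent elements, so $\spec^h(A_*(S))=\spec^h(A')$. Put
\[B'=\LC(S_r,\Lambda)\times\LC(S,\Lb).\]
The two factors are filtered colimits of finite products of copies of $\Lambda$ and of $\Lb$, indexed by finite clopen partitions. Hence
\[\spec^h(B')=\bigl(X_S\times\spec^h(\Lambda)\bigr)\amalg\bigl(Y_S\times\spec^h(\Lb)\bigr).\]
The commutative ring $B'$ is generated over $A'$ by idempotents, so it is integral over $A'$.

Let $I\subseteq B'$ be a homogeneous ideal, and let $J\supseteq I\cap A'$ be a homogeneous prime of $A'$. By lying over, some prime of $B'$ contains $I$ and contracts to $J$. Its homogeneous elements generate a homogeneous prime with the same two properties. So the continuous map
\[\Phi:\spec^h(B')\to\spec^h(A')\]
carries $V(I)$ onto $V(I\cap A')$. Thus $\Phi$ is closed and surjective.

The homogeneous primes of $\Lb=\Z[\eta]/(2\eta)$ are $(2)$ and the $(\eta,p)$. The homogeneous primes of $\Lambda$ which do not contain $\rho$ correspond to the ideals $(p)$ of $\Z[\rho^{\pm1}]$. The other primes of $\Lambda$ come from $\Lb$, and $\sgn_C$ reduces to $\rk_T$ when $C$ lies over $T$. Since $\Phi$ is surjective, our list is complete.

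It remains to see that the list has no repetitions. The ideal $\fp(C,p)$ does not contain $\rho$, the ideal $\fw(T)$ contains $\rho$ but not $\eta$, and $\fq(T,p)$ contains both. The number $p$ is the characteristic of the quotient. We have $y_W\notin\fp(C,p)$ exactly when $C\subseteq W$. Likewise, $1_U$ lies outside $\fq(T,p)$, or outside $\fw(T)$, exactly when $T\subseteq U$. Clopen sets separate the components of a spectral space, so the ideal determines $C$ or $T$.

(3) The proof of (2) shows that the square is a pushout of sets. The closed surjection $\Phi$ is a quotient map, so the square is a pushout of spaces.
\end{proof}

Because $\Phi$ is closed, the inclusions among the primes can be read from $\Lambda$ and $\Lb$. The Hasse diagram over one component $T$ is drawn below. It has one copy of the primes $\fp(C,p)$ for each $C$ lying over $T$.
\[
\xymatrixcolsep{1pc}\xymatrix{
 & & \fq(T,2)\ar@{-}[ld]\ar@{-}[d]\ar@{-}[rd] & \fq(T,3)\ar@{-}[d] & \fq(T,5)\;\cdots\ar@{-}[ld]\\
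\cdots\;\fp(C,3)\ar@{-}[rd] & \fp(C,2)\ar@{-}[d] & \fw(T)\ar@{-}[ld] & \fq(T,0)\\
 & \fp(C,0)
}
\]
The diagram gives the closures of finite sets. For infinite sets one needs part (3). For instance, $\fq(T,0)$ lies in the closure of $\{\fq(T,p):p\text{ odd}\}$.

In degree $0$ we obtain a Lorenz-Leicht theorem over every base. Let $\sigma_C:A_0(S)\to\Z$ be the composite of $\sgn_C$ with $\Lambda_0\to\Z[\rho^{\pm1}]_0=\Z$.

\begin{cor}
Each prime ideal of $[\one_S,\one_S]$ is exactly one of the ideals $\rk_T\inv(p\Z)$, or $\sigma_C\inv(p\Z)$ with $p\ne2$. An endomorphism of $\one_S$ is an equivalence if and only if all $\rk_T$ and all $\sigma_C$ send it to $\pm1$.
\end{cor}

\begin{proof}
By \eqref{eq:embed}, the ring $A'_0$ embeds in $\LC(S_r,\Z)\times\LC(S,\Z)$, which is integral over it. So every prime is the preimage of some $p\Z$ under some $\sigma_C$ or $\rk_T$. For $C$ over $T$ we have $\sigma_C\equiv\rk_T\pmod 2$. The listed primes are distinguished by the integers, the idempotents $1_U$, and the elements $\eta^My_W$. The last of these have rank $0$, and $\sigma_C(\eta^My_W)$ is $(-2)^M$ for $C\subseteq W$ and $0$ otherwise. The final assertion follows, since a unit is an element lying in no prime.
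\end{proof}

The theorem also applies to the usual sheaf-theoretic extension of Milnor-Witt $K$-theory.

\begin{cor}
If $S$ is smooth over a perfect field, then Theorem \ref{maintheorem} holds with $H^0(S,\underline K^{MW}_*)$ in place of $A_*(S)$.
\end{cor}

\begin{proof}
The functors $\LC(-,M)$ and $\LC((-)_r,M)$ are constant sheaves for the \'etale and real \'etale topologies, respectively. Hence each $B_n$ is a Nisnevich sheaf, and $\chi$ factors through a map $H^0(S,\underline K^{MW}_*)\to B_*(S)$ by Theorem \ref{thm:morel}. An element of the kernel is nilpotent at the generic points of $S$ by Lemma \ref{lem:field}. It is therefore nilpotent, since the sheaf is unramified. The image contains $A'$, so (1) holds, and the proofs of (2) and (3) apply unchanged.
\end{proof}

\section{Triangular and Bihomogeneous Primes}\label{sec:app}

\subsection{Determination of the image of the comparison map}

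Let $\mathcal K\subseteq\SH(S)^c$ be a thick subcategory which contains $\Gm^{\wedge\pm1}$ and is closed under $\wedge$. Examples are $\SH(S)^c$ and its subcategories of dualizable and of cellular objects. The comparison map sends $\mathcal P\in\Spc(\mathcal K)$ to the ideal generated by the homogeneous $f$ with $\cone(f)\notin\mathcal P$ \cite[\S5]{Ba2}.

\begin{thm}
For every $S$, the comparison map $\Spc(\mathcal K)\to\spec^h(A_*(S))$ is surjective.
\end{thm}

\begin{proof}
By Theorem \ref{maintheorem}, every homogeneous prime of $A_*(S)$ is pulled back from a residue field $F$. By naturality we may take $\mathcal K=\SH(F)^c$. In characteristic not $2$ the result is now that of \cite{HO}. The following graded form of Balmer's connectivity argument \cite[Theorem 7.13]{Ba2} covers all characteristics.

Fix $J\in\spec^h(\kmw*(F))$. Let $\mathcal I$ consist of the $E\in\mathcal K$ such that, for all $E'\in\mathcal K$, the homogeneous localization of $\pi_*(E\wedge E')_*$ at $J$ is zero. This is a thick tensor ideal, and it contains $\cone(g)$ for each homogeneous $g\notin J$.

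Consider the objects $E=\cone(f_1)\wedge\dots\wedge\cone(f_k)$, where $k\geq0$ and the $f_i\in J$ are homogeneous. Theorem \ref{thm:morel} and induction on $k$ show that $\pi_m(E)_*=0$ for $m<0$, and that $\pi_0(E)_*$ is a shift of $\kmw*(F)/(f_1,\dots,f_k)$. This module has nonzero localization at $J$. So these objects form a multiplicative family disjoint from $\mathcal I$. By \cite[Lemma 2.2]{Ba1}, some prime contains $\mathcal I$ and avoids the family. Its image is $J$.
\end{proof}

\subsection{Determination of the bihomogeneous primes away from $(\rho,\eta)$}

Write $\Pi(S)=\pi_*(\one_S)_*$, and call $m$ the \emph{stem} of an element of $\pi_m(\one_S)_n$. A bihomogeneous prime $Q$ of $\Pi(S)$ lies over the homogeneous prime $Q\cap A_*(S)$.

\begin{thm}\label{thm:bigraded}
Exactly one bihomogeneous prime of $\Pi(S)$ lies over each $\fp(C,p)$. Suppose $2$ is invertible on $S$. Then exactly one lies over $\fw(T)$ if some residue field of $T$ is orderable. Otherwise exactly two do, one contained in the other.
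\end{thm}

Over $\mathbb C$, the second prime reflects the non-nilpotent class $\mu_9$ in the computation of Andrews and Miller \cite{AM}. We make no claim about the primes over the ideals $\fq(T,p)$.

We need two more facts from the literature. First, there is a ring spectrum $\KW$ over $\Z[1/2]$ which represents Witt theory on regular schemes \cite{Hor}. For a field or discrete valuation ring $R$ containing $1/2$, it satisfies $\pi_*(\KW_R)_*=W(R)[\eta^{\pm1},\beta^{\pm1}]$ naturally in $R$, where $\beta\in\pi_4(\KW)_0$. The second fact is the following.

\begin{thm}[Bachmann-Hopkins, \cite{BH}; Bachmann, \cite{B2}]\label{thm:kw}
Let $\kw$ be the connective cover of $\KW$ over $\Z[1/2]$. Its pullback to a field $F$ has $\pi_*(\kw_F)_*=W(F)[\eta^{\pm1},\beta]$. Over $\Z[1/2]$ the unit map fits into a fiber sequence
\[\one[\eta\inv]_{(2)}\to\kw_{(2)}\xrightarrow{\varphi}\Sigma^4\kw_{(2)},\]
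and $\varphi(\beta^k)=(9^k-1)\beta^{k-1}$ for $k\geq1$.\footnote{The map $\varphi$ is defined by $\beta\varphi=\psi^3-1$, where the Adams operation $\psi^3$ is a ring map with $\psi^3(\beta)=9\beta$.}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:bigraded}]
Throughout, $x$ denotes a bihomogeneous element. If $x$ has negative stem, it is nilpotent by Theorem \ref{thm:morel} and Lemma \ref{lem:points}. So for each $J\in\spec^h(A_*(S))$, the sum $J^+$ of $J$ and all nonzero stems is an ideal. It is the largest bihomogeneous prime over $J$.

For a field $F$, the space $X_F$ is profinite, so Theorem \ref{thm:bachmann} gives
\[\pi_*(\one_F[\rho\inv])_0=\LC(X_F,\pi^s_*),\]
where $\pi_*^s$ is the ring of classical stable stems. Its elements of positive degree are nilpotent by Nishida's theorem \cite{Ni}. By Lemma \ref{lem:points}, $\rho x$ is nilpotent whenever $x\in\Pi(S)$ has positive stem. This proves that $\fp(C,p)^+$ is the only prime over $\fp(C,p)$. Since $\rho\eta=-2$ in $\Pi(F)[\eta\inv]$, we also obtain:
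\begin{itemize}
\item[$(*)$] If $x\in\Pi(F)[\eta\inv]$ has positive stem, then some power of $x$ is killed by a power of $2$.
\end{itemize}

Now assume $2$ is invertible on $S$. For $s\in S$, the unit of $\KW$ and the rank map $W(\kappa(s))\to\F_2$ give a bigraded ring map
\[\lambda_s:\Pi(S)\to\F_2[\eta^{\pm1},\beta^{\pm1}].\]
A form over a discrete valuation ring has the same rank at both points. So $\lambda_s(x)$ is locally constant in $s$, by the proof of Theorem \ref{thm:rank}. Write $\lambda_T$ for the common map on $T$. Its kernel is a prime which contains $2$, but contains neither $\eta$ nor any $1_U$ with $U\supseteq T$. By Theorem \ref{maintheorem}, it lies over $\fw(T)$.

We claim that if $x$ has positive stem and $\lambda_s(x)=0$ for all $s$, then $\eta x$ is nilpotent. By Lemma \ref{lem:points}, it suffices to show that $x$ is nilpotent in $\Pi(F)[\eta\inv]$ for each residue field $F$. Passing to a power, we may assume by $(*)$ that $x$ is $2$-power torsion and that its stem $m$ is divisible by $4$. Its image in $\pi_m(\kw_F)_*$ is then a monomial in $\eta^{\pm1}$ and $\beta$ times a torsion class of even rank in $W(F)$. Such a class is nilpotent, by Lemma \ref{lem:field} applied to $\kmw{-1}(F)=W(F)$. Passing to a further power, we may assume that the image of $x$ is zero. Since $\pi_{m+1}(\Sigma^4\kw_F)_*=0$, Theorem \ref{thm:kw} shows that $x$ vanishes after localization at $2$. Being $2$-power torsion, $x$ is zero. This proves the claim.

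Next, every prime $Q$ over $\fw(T)$ contains $\ker\lambda_T$. This is clear in stems $m\le0$. Suppose $x$ has positive stem and $\lambda_T(x)=0$. Choose a clopen $U\supseteq T$ on which $\lambda_s(x)$ vanishes. Then $\eta1_Ux$ is nilpotent by the claim, while $\eta1_U\notin Q$. Hence $x\in Q$.

The primes over $\fw(T)$ therefore correspond to the bihomogeneous primes of
\[(\operatorname{im}\lambda_T)[\eta\inv]=\F_2[\eta^{\pm1}][\beta^k:k\in\Gamma],\]
where $\Gamma$ is a submonoid of $\Z_{\geq0}$. If $\Gamma=0$ there is one such prime. Otherwise there are two, namely $(0)$ and $(\beta^k:0<k\in\Gamma)$, because any two positive elements of $\Gamma$ have a common multiple. It remains to decide when $\Gamma=0$.

Suppose $\kappa(s)$ is orderable for some $s\in T$. Torsion classes in $W(\kappa(s))$ then have signature $0$, and hence even rank. By $(*)$, $\lambda_s$ vanishes in positive stems, so $\Gamma=0$.

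Suppose instead that no residue field of $T$ is orderable. The image of $X_S\to Y_S$ is closed and misses $T$, so there is a clopen $U\supseteq T$ with $U_r=\emptyset$. By Corollary \ref{cor:nil}, $2\eta$ is nilpotent over $U$. Hence some $2^N$ acts as zero on $\one_U[\eta\inv]$ and on $\kw_U$, and both spectra are $2$-local. Choose $k>0$ with $2^N\mid 9^k-1$. Then $\varphi(\beta^k)=0$ over $U$, so $\beta^k$ lifts to $\Pi(U)[\eta\inv]$ by Theorem \ref{thm:kw}. Since $\Pi(U)$ is a direct factor of $\Pi(S)$, we conclude that $k\in\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Andrews and H. Miller, \emph{Inverting the Hopf map}, J. Topol. 10 (2017).

\bibitem{B1} T. Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).

\bibitem{B2} T. Bachmann, \emph{$\eta$-periodic motivic stable homotopy theory over Dedekind domains}, J. Topol. 15 (2022).

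\bibitem{BH} T. Bachmann and M. J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{BO} T. Bachmann and P. A. {\O}stv{\ae}r, \emph{Topological models for stable motivic invariants of regular number rings}, Forum Math. Sigma 10 (2022).

\bibitem{Ba1} P. Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. 588 (2005).

\bibitem{Ba2} P. Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. 10 (2010).

\bibitem{DFJK} F. D\'eglise, J. Fasel, F. Jin and A. A. Khan, \emph{On the rational motivic homotopy category}, J. \'Ec. polytech. Math. 8 (2021).

\bibitem{GS} D. Gepner and V. Snaith, \emph{On the motivic spectra representing algebraic cobordism and algebraic $K$-theory}, Doc. Math. 14 (2009).

\bibitem{HO} J. Heller and K. Ormsby, \emph{Primes and fields in stable motivic homotopy theory}, Geom. Topol. 22 (2018).

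\bibitem{Hor} J. Hornbostel, \emph{$\mathbb A^1$-representability of hermitian $K$-theory and Witt groups}, Topology 44 (2005).

\bibitem{Ho} M. Hoyois, \emph{A quadratic refinement of the Grothendieck-Lefschetz-Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem{Ke} S. Kelly, \emph{Some observations about motivic tensor triangulated geometry over a finite field}, preprint, 2016.

\bibitem{LL} F. Lorenz and J. Leicht, \emph{Die Primideale des Wittschen Ringes}, Invent. Math. 10 (1970).

\bibitem{Ma} L. Mah\'e, \emph{Signatures et composantes connexes}, Math. Ann. 260 (1982).

\bibitem{Mo1} F. Morel, \emph{On the motivic $\pi_0$ of the sphere spectrum}, in Axiomatic, Enriched and Motivic Homotopy Theory, Kluwer, 2004.

\bibitem{Mo2} F. Morel, \emph{$\mathbb A^1$-Algebraic Topology over a Field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{Ni} G. Nishida, \emph{The nilpotency of elements of the stable homotopy groups of spheres}, J. Math. Soc. Japan 25 (1973).

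\bibitem{Ro} O. R\"ondigs, \emph{The zeroth stable homotopy groups of motivic spheres over the integers}, arXiv:2610.03069.

\bibitem{Sch} C. Scheiderer, \emph{Real and \'Etale Cohomology}, Lecture Notes in Math. 1588, Springer, 1994.

\bibitem{SS} J. P. Schemeil and F. Sparks, \emph{Tate and Artin--Tate motivic tensor-triangular geometry}, arXiv:2610.40806.

\bibitem{SO} M. Spitzweck and P. A. {\O}stv{\ae}r, \emph{The Bott inverted infinite projective space is homotopy algebraic $K$-theory}, Bull. Lond. Math. Soc. 41 (2009).

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem{Th} R. Thornton, \emph{The homogeneous spectrum of Milnor-Witt $K$-theory}, J. Algebra 459 (2016); arXiv:1510.08499.

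\end{thebibliography}

\end{document}
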